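\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\B}{\mathcal B}

\begin{document}
\title{A short construction of the even $V$-states for two-dimensional Euler with cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denisov proved that the contour equation with cut-off for a centrally symmetric pair of
Euler patches has even stationary solutions $y(x,\lambda)$, with $y(0,\lambda)=\lambda$,
that converge uniformly to $|x|$ as $\lambda\to0$. We give a short proof of this theorem.
The equation is read as a fixed point problem for $yy'/x$, and two elementary estimates,
one near the origin and one at $\lambda=0$, provide an invariant set for Schauder's theorem.
\end{abstract}
\maketitle

\section{Introduction.}

Consider the two-dimensional Euler equation for the vorticity,
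\[
\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp\Delta^{-1}\theta .
\]
By the theory of Yudovich \cite{yud}, initial data $\chi_\Omega+\chi_{-\Omega}$, with
$\Omega$ a bounded domain disjoint from $-\Omega$, evolve for all time as a centrally
symmetric pair of patches. A pair that rotates rigidly is called a $V$-state. Computations
\cite{ss,cw} show a branch of such states along which the patches approach each other and
finally touch, each forming a right angle. Overman \cite{over} explained this angle by a
local analysis. Dynamical merging at a double exponential rate, in the presence of an
exterior strain, was obtained in \cite{den1}. For a single $m$-fold symmetric patch,
$m\geq12$, rotating states with right angles were recently constructed by Huang, Tong and
Zheng \cite{htz}.

To study the contact of two patches, Denisov \cite{den} introduced a model with cut-off, in
which the corner $y=|x|$ is an exact stationary solution. He proved that this corner is a
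limit of regular stationary solutions. His proof, the only one we know of, follows the scheme
of the implicit function theorem around the hyperbolas $\sqrt{x^2+\lambda^2}$. It needs the
asymptotics of the linearized operators as $\lambda\to0$, the inversion of the limiting
operator by Fredholm theory and positivity of a quadratic form, and Fr\'echet
differentiability uniformly in $\lambda$.

The proof below needs none of these three steps. We measure a curve by the supremum of
$|yy'/x-1|$. In this norm the natural iteration, linearized at the corner itself, is a strict
contraction, as one sees from an explicit kernel. No linearization is made for $\lambda>0$: a
rough bound suffices near the origin, and continuity in $\lambda$ suffices elsewhere.

Several ingredients come from earlier work. The reduction to $[0,1]$ with the kernels
$K_1,K_2$, the use of the hyperbola as a reference curve, and the observation that a large
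logarithm forces $yy'\approx x$ near the origin are from \cite{den}. The splitting of the
integrals in lemma \ref{origin} is that of the key lemma of Kiselev and \v Sver\'ak \cite{ks}.
Schauder's theorem was used near a singular steady state, the Bahouri--Chemin patch, by
Elgindi and Huang \cite{eh}, and for a touching vortex dipole by Huang and Tong \cite{ht}.
No result of these papers is used in our proofs.

Section 2 states the theorem. Section 3 introduces the class of curves, and section 4
formulates the two estimates on which the argument rests. They are proved in sections 5 and 6.
Section 7 concludes the proof and shows that the solutions are smooth.
\smallskip

{\it Notation.}\quad We write $f\lesssim g$ or $f=O(g)$ if $|f|\leq Cg$ with an absolute
constant $C$, and $f\sim g$ if $f\lesssim g\lesssim f$. In particular, these constants never
depend on $x$, $\xi$, $\lambda$, $\delta$ or the curve. Given a function $y$, we abbreviate
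\[
y=y(x),\qquad \eta=y(\xi),\qquad \eta'=y'(\xi).
\]

\section{The cut-off model and the main result.}

Let the boundary of the upper patch near the origin be the graph $\Gamma$ of a positive
function $y$ on $[-1,1]$, so that the lower patch is bounded by $-\Gamma$. The model keeps
only the contribution of these two arcs to the contour integral for the velocity. Up to a
constant factor, and in complex notation, this contribution is
\begin{equation}\label{U}
U(z)=\int_\Gamma\log\frac{|z+w|^2}{|z-w|^2}\,dw .
\end{equation}
The curve is stationary if $U$ is tangent to it, that is, if for all $x\in[-1,1]$
\begin{equation}\label{eq}
\int_{-1}^1\bigl(y'(x)-y'(\xi)\bigr)K(x,\xi)\,d\xi=0,\qquad
K(x,\xi)=\log\frac{(x+\xi)^2+(y(x)+y(\xi))^2}{(x-\xi)^2+(y(x)-y(\xi))^2}.
\end{equation}

\begin{theorem}[Denisov \cite{den}]\label{main}
There are $\lambda_0>0$ and even positive solutions $y(\cdot,\lambda)\in C^1[-1,1]$ of
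\eqref{eq}, $\lambda\in(0,\lambda_0)$, such that
\[
y(0,\lambda)=\lambda,\qquad
\lim_{\lambda\to0}\bigl\|y(x,\lambda)-|x|\bigr\|_{C[-1,1]}=0 .
\]
\end{theorem}

{\bf Remark.} The proof also gives $yy'/x\to1$ uniformly on $0<|x|\leq1$. Hence
$y^2=\lambda^2+(1+o(1))x^2$, which is the hyperbolic profile found in \cite{den}.

{\bf Remark.} The contraction argument of \cite{den} yields in addition local uniqueness and
continuous dependence on $\lambda$. These are not part of the theorem, and we do not address
them.

\section{Preliminaries.}

Let $y$ be even. Then $K(-x,-\xi)=K(x,\xi)$, so the integral in \eqref{eq} is odd in $x$ and
we may take $x\in[0,1]$. Folding the integral onto $[0,1]$ turns \eqref{eq} into
\begin{equation}\label{IJ}
y'(x)I(x)=J(x),\qquad I=\int_0^1K_1\,d\xi,\qquad J=\int_0^1\eta'K_2\,d\xi,
\end{equation}
where
\begin{equation}\label{K12}
\begin{aligned}
K_1&=K(x,\xi)+K(x,-\xi)=\sum_\pm\log\Bigl(1+\frac{4y\eta}{(x\pm\xi)^2+(y-\eta)^2}\Bigr),\\
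K_2&=K(x,\xi)-K(x,-\xi)=\sum_\pm\log\Bigl(1+\frac{4x\xi}{(x-\xi)^2+(y\pm\eta)^2}\Bigr).
\end{aligned}
\end{equation}
We will compare these with the kernels
\[
k(x,\xi)=\log\Bigl(1+\frac{4x\xi}{(x-\xi)^2}\Bigr)=2\log\frac{x+\xi}{|x-\xi|},\qquad
m(x,\xi)=\frac{4x\xi}{x^2+\xi^2}.
\]
Note that $0\leq K_2\leq2k$, that $0\leq m\leq2$, and that $k=\log\frac{1+m/2}{1-m/2}\geq m$.

For $0<\delta\leq1/2$, put
\[
\B_\delta=\bigl\{q\in C[0,1]:\ q(0)=0,\ \ |q(x)-q(\xi)|\leq\delta|x^2-\xi^2|
\ \text{ for all }x,\xi\bigr\}.
\]
This set is convex, and it is compact in $C[0,1]$ by the Arzel\`a--Ascoli theorem. It consists
of the functions
\[
q(x)=\int_0^x2s\,h(s)\,ds,\qquad \|h\|_{L^\infty[0,1]}\leq\delta .
\]
To $q\in\B_\delta$ and $\lambda\in[0,1]$ we attach the curve
\[
y(x)=\sqrt{\lambda^2+x^2+q(x)} .
\]
It is Lipschitz and, with $\rho=\sqrt{x^2+\lambda^2}$,
\begin{equation}\label{basic}
\tfrac12\rho^2\leq y^2\leq\tfrac32\rho^2,\qquad
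0\leq y'=\frac{x(1+h)}{y}\leq\frac{3x}{\rho}\quad\text{a.e.}
\end{equation}
In this way $I$ and $J$ become functions of $(x,\lambda,q)$.

\begin{lemma}\label{cont}
The functions $I$ and $J$ are continuous on $[0,1]\times[0,1]\times\B_\delta$, and $I>0$
unless $x=\lambda=0$.
\end{lemma}
\begin{proof}
Positivity is clear from \eqref{K12}. Let $(x_n,\lambda_n,q_n)\to(x,\lambda,q)$. Then
$y_n\to y$ uniformly. Since $|y_n'|\leq3$, it follows that $y_n'\to y'$ weak-$*$ in
$L^\infty[0,1]$. The corresponding kernels \eqref{K12} converge at every $\xi\neq x$. They
lie between $0$ and $2\log(1+C(x_n-\xi)^{-2})$, so they are bounded in $L^2[0,1]$, and by
Vitali's theorem they converge in $L^1[0,1]$. Thus we can pass to the limit in both integrals
in \eqref{IJ}.
\end{proof}

\section{The fixed point scheme.}

For $x\in(0,1]$, define
\[
F(x,\lambda,q)=\frac{yJ}{xI}-1 .
\]
By \eqref{basic}, the equation $y'I=J$ says that $h=F$. We therefore look for a fixed point of
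\[
(T_\lambda q)(x)=\int_0^x2s\,F(s,\lambda,q)\,ds .
\]
Schauder's theorem \cite[Theorem 11.1]{gt} states that a continuous map of a nonempty compact
convex subset of a Banach space into itself has a fixed point. To apply it on $\B_\delta$, we
need $|F|\leq\delta$. For small $\lambda$, this will follow from two estimates.
\begin{enumerate}
\item[(a)] Near the origin: there are absolute constants $C_0$ and $\rho_0\in(0,1/2)$ such that
\[
|F(x,\lambda,q)|\leq\frac{C_0}{\log(1/\rho)}\qquad
\text{for }x>0,\quad\rho\leq\rho_0,\quad q\in\B_{1/2}.
\]
\item[(b)] At $\lambda=0$: there are absolute constants $\gamma<1$ and $\delta_0\in(0,1/2]$
such that
\[
|F(x,0,q)|\leq\gamma\delta\qquad
\text{for }x\in(0,1],\quad\delta\leq\delta_0,\quad q\in\B_\delta .
\]
\end{enumerate}

\section{The estimate near the origin.}

The quantities $I/y$ and $J/x$ are both logarithmically large. Their difference is bounded,
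because its main part is the increment of the polar angle along the curve.

\begin{lemma}\label{origin}
If $q\in\B_{1/2}$, $x>0$ and $\rho<1/2$, then
\[
\frac Iy=8\int_{2\rho}^1\frac{\eta\,d\xi}{\xi^2+\eta^2}+O(1),\qquad
\frac Jx=8\int_{2\rho}^1\frac{\xi\eta'\,d\xi}{\xi^2+\eta^2}+O(1).
\]
\end{lemma}
\begin{proof}
Let $\xi\geq2\rho$. Then $\eta\sim\xi$. Each denominator in \eqref{K12} is at least $\xi^2/4$
and equals $\xi^2+\eta^2+O(\rho\xi)$, and each fraction is $O(\rho/\xi)$. Hence
\[
\frac{K_1}{y}=\frac{8\eta}{\xi^2+\eta^2}+O\Bigl(\frac\rho{\xi^2}\Bigr),\qquad
\frac{K_2}{x}=\frac{8\xi}{\xi^2+\eta^2}+O\Bigl(\frac\rho{\xi^2}\Bigr).
\]
Since $|\eta'|\leq3$, the errors contribute $O(1)$ after integration over $[2\rho,1]$.

Let $\xi\leq2\rho$. Then $y\eta\lesssim\rho^2$, so
\[
\int_0^{2\rho}K_1\,d\xi\leq2\int_{\mathbb R}\log\Bigl(1+\frac{C\rho^2}{(x-\xi)^2}\Bigr)d\xi
\lesssim\rho\lesssim y .
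\]
The function $t/\sqrt{t^2+\lambda^2}$ is nondecreasing, so \eqref{basic} gives
$\eta'\leq3(x+\xi)/\sqrt{(x+\xi)^2+\lambda^2}\leq3(x+\xi)/\rho$. Using $K_2\leq2k$ and
substituting $\xi=xt$, we get
\[
\int_0^{2\rho}\eta'K_2\,d\xi\lesssim\frac{x^2}{\rho}\int_0^{2\rho/x}(1+t)\,k(1,t)\,dt
\lesssim x,
\]
because $\rho\geq x$ and $(1+t)k(1,t)$ is locally integrable and bounded at infinity.
\end{proof}

The lemma gives
\[
\frac Jx-\frac Iy=8\int_{2\rho}^1\frac{d}{d\xi}\Bigl(\arctan\frac\eta\xi\Bigr)d\xi+O(1)=O(1).
\]
Since $\eta\sim\xi$ on $[2\rho,1]$, it also gives $I/y\sim\log(1/\rho)$ for small $\rho$. As
$F=(J/x-I/y)/(I/y)$, this proves (a).

\section{The estimate at $\lambda=0$.}

In this section $\lambda=0$, $x\in(0,1)$, and $k,m$ stand for $k(x,\xi),m(x,\xi)$. Direct
integration gives
\begin{equation}\label{ab}
\begin{aligned}
a(x)&:=\int_0^1k\,d\xi=2\bigl[(1+x)\log(1+x)-(1-x)\log(1-x)-2x\log x\bigr],\\
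b(x)&:=\int_0^1m\,d\xi=2x\log(1+x^{-2}).
\end{aligned}
\end{equation}
For $h\in L^\infty[0,1]$, put $v(x)=x^{-2}\int_0^xs\,h(s)\,ds$ and
\begin{equation}\label{L}
(Lh)(x)=\int_0^1\Bigl[\bigl(h(\xi)+v(x)-v(\xi)\bigr)k-\bigl(v(x)+v(\xi)\bigr)m\Bigr]d\xi .
\end{equation}

\subsection{The linear part of $F$}

\begin{lemma}\label{lin}
If $\delta$ is small enough and $q\in\B_\delta$, then
$F(x,0,q)=(Lh)(x)/a(x)+O(\delta^2)$.
\end{lemma}
\begin{proof}
We have $y=x\sqrt{1+2v}$ and $|v|\leq\delta/2$. Therefore
\[
y/x=1+v(x)+O(\delta^2),\qquad \eta'=1+h(\xi)-v(\xi)+O(\delta^2),\qquad
y-\eta=(x-\xi)(1+O(\delta)).
\]
Write $K_\pm=K(x,\pm\xi)$. For $\sigma,t>0$, the number $\log(1+\sigma t)$ lies between
$\log(1+t)$ and $\sigma\log(1+t)$. Hence
\[
K_+=\log\Bigl(1+\frac{4(x\xi+y\eta)}{(x-\xi)^2+(y-\eta)^2}\Bigr)
=\log\Bigl(1+(1+O(\delta))\frac{4x\xi}{(x-\xi)^2}\Bigr)=k+O(\delta k).
\]
Next, $y\eta-x\xi=x\xi\,(v(x)+v(\xi)+O(\delta^2))$ and
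$(x+\xi)^2+(y-\eta)^2=2(x^2+\xi^2)(1+O(\delta))$. Hence
\[
K_-=\log\Bigl(1+\frac{4(y\eta-x\xi)}{(x+\xi)^2+(y-\eta)^2}\Bigr)
=\frac m2\bigl(v(x)+v(\xi)\bigr)+O(\delta^2m).
\]
Since $m\leq k$, we obtain $I=a(1+O(\delta))$ and
\[
\frac yxJ-I=\int_0^1\Bigl[\Bigl(\frac yx\eta'-1\Bigr)K_+-\Bigl(\frac yx\eta'+1\Bigr)K_-\Bigr]d\xi
=Lh+O(\delta^2a).
\]
It remains to divide by $I$ and to note that $Lh=O(\delta a)$ by \eqref{L}.
\end{proof}

\subsection{The kernel of $L$}

\begin{lemma}\label{contr}
There is $\kappa<1$ such that $|(Lh)(x)|\leq\kappa\,a(x)\|h\|_{L^\infty[0,1]}$ for all
$h\in L^\infty[0,1]$ and $x\in(0,1)$.
\end{lemma}
\begin{proof}
Fix $x$. By Fubini's theorem, $(Lh)(x)=\int_0^1N(s)h(s)\,ds$, where
\[
N(s)=k(x,s)-s\int_s^1\frac{k+m}{\xi^2}\,d\xi+\frac{s(a-b)}{x^2}\chi_{s<x}.
\]
Taking $h=1$, so that $v=1/2$, in \eqref{L} shows that $\int_0^1N\,ds=a-b$. We will show that
the negative part $N_-$ of $N$ has integral less than $b/2$.

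Let $\ell(\xi)=\log\bigl(\xi^4/|x^4-\xi^4|\bigr)$. From $\partial_\xi k=4x/(x^2-\xi^2)$ and
$\ell'=4x^4/(\xi(x^4-\xi^4))$ we get
\[
\frac{k+m}{\xi^2}=\partial_\xi\Bigl(\frac{2\ell}{x}-\frac k\xi\Bigr).
\]
The function in parentheses is continuous at $\xi=x$, where the two logarithmic singularities
cancel. Consequently,
\[
N(s)=\frac{2s}{x}\Bigl(\ell(s)+c_1\chi_{s>x}+c_2\chi_{s<x}\Bigr),
\]
where, using \eqref{ab} in the second line,
\begin{align*}
c_1&=\frac x2k(x,1)-\ell(1)=(1+x)\log(1+x)+(1-x)\log(1-x)+\log(1+x^2),\\
c_2&=c_1+\frac{a-b}{2x}=\frac{(1+x)^2\log(1+x)-(1-x)^2\log(1-x)}{x}.
\end{align*}
Convexity of $t\log t$ gives $c_1\geq0$, and $(1+x)^2\geq4x$ gives $c_2\geq4\log(1+x)$.

If $s>x$, then $\ell(s)>0$ and so $N(s)>0$. If $s<x$, then $\ell(s)\geq4\log(s/x)$ and so
\[
N(s)\geq\frac{8s}{x}\log\frac s{s_0},\qquad s_0=\frac{x}{1+x}.
\]
Thus
\[
\int_0^1N_-\,ds\leq\frac8x\int_0^{s_0}s\log\frac{s_0}s\,ds=\frac{2x}{(1+x)^2},
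\]
and since $|N|=N+2N_-$,
\begin{equation}\label{ratio}
\frac1{a(x)}\int_0^1|N|\,ds\leq1-\frac1{a(x)}\Bigl(b(x)-\frac{4x}{(1+x)^2}\Bigr).
\end{equation}
The inequality $\log(1+t)\geq2t/(2+t)$, $t\geq0$, shows that
\[
b(x)\geq\frac{4x}{1+2x^2}>\frac{4x}{(1+x)^2},\qquad 0<x\leq1 .
\]
So the right-hand side of \eqref{ratio} is less than $1$ on $(0,1]$. It is continuous there,
and it tends to $0$ as $x\to0$, because both $a$ and $b$ equal $4x\log(1/x)+O(x)$. Its
supremum $\kappa$ is therefore less than $1$.
\end{proof}

Lemmas \ref{lin} and \ref{contr} give $|F(x,0,q)|\leq\kappa\delta+C\delta^2$ for $x\in(0,1)$,
and by lemma \ref{cont} also for $x=1$. This proves (b) with $\gamma=(1+\kappa)/2$.

\section{The proof of the main theorem and smoothness of solutions.}

\begin{proof}[Proof of theorem \ref{main}]
Fix $\delta\in(0,\delta_0]$. By (a), there is $r\in(0,1)$ such that
\begin{equation}\label{inv}
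|F(x,\lambda,q)|\leq\delta\qquad\text{for all }q\in\B_\delta
\end{equation}
whenever $0<x\leq r$ and $\lambda\leq r$. By lemma \ref{cont}, $F$ is uniformly continuous on
the compact set $[r,1]\times[0,1]\times\B_\delta$, and by (b) we have
$|F|\leq\gamma\delta<\delta$ when $\lambda=0$. Hence there is $\lambda(\delta)\in(0,r]$ such
that \eqref{inv} holds for all $x\in(0,1]$ and $0<\lambda\leq\lambda(\delta)$.

For these $\lambda$, the map $T_\lambda$ sends $\B_\delta$ into itself. It is continuous by
lemma \ref{cont} and bounded convergence, so it has a fixed point $q$. The corresponding
function $y$ is positive, $y(0)=\lambda$, and
\[
y'=\frac{x(1+F)}{y}=\frac JI\qquad\text{on }(0,1].
\]
The quotient $J/I$ is continuous on $[0,1]$ by lemma \ref{cont}, and it vanishes at $0$
because $K_2(0,\xi)=0$. So the even extension of $y$ belongs to $C^1[-1,1]$. It satisfies
\eqref{IJ} on $[0,1]$, and therefore \eqref{eq} on $[-1,1]$. Moreover, $y\geq\lambda$, so for
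$x\in(0,1]$
\begin{equation}\label{close}
|y-x|=\frac{|\lambda^2+q|}{y+x}\leq\lambda+\delta,\qquad
\Bigl|\frac{yy'}{x}-1\Bigr|\leq\delta .
\end{equation}

Finally, let $\delta_n=2^{-n}\delta_0$, $n\geq0$, and choose $\lambda_n\leq\lambda(\delta_n)$
decreasing strictly to zero. For $\lambda\in[\lambda_{n+1},\lambda_n)$, let $y(\cdot,\lambda)$
be a solution constructed above with $\delta=\delta_n$. By \eqref{close}, these solutions
converge uniformly to $|x|$ as $\lambda\to0$.
\end{proof}

Interior smoothness is a separate theorem in \cite{den}. It follows quickly from a classical
result of Miranda \cite{mir} (see also \cite[Section 7]{dl}): if $n\geq1$, $0<\alpha<1$,
$D\subset\mathbb R^2$ is a bounded domain of class $C^{n,\alpha}$ and
$\mu\in C^{n-1,\alpha}(\partial D)$, then the single layer potential
$\int_{\partial D}\mu(w)\log|z-w|\,|dw|$ belongs to $C^{n,\alpha}(\overline D)$.

\begin{theorem}[Denisov \cite{den}]
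The solutions in theorem \ref{main} belong to $C^\infty(-1,1)$.
\end{theorem}
\begin{proof}
Put $V(x)=U(x+iy(x))$, with $U$ from \eqref{U}. Then $\operatorname{Re}V=I(|x|)>0$, and
\eqref{eq} reads $y'=\operatorname{Im}V/\operatorname{Re}V$. The inequality
$|\log s-\log t|\leq2|s-t|^{1/2}(s^{-1/2}+t^{-1/2})$ shows that $V\in C^{0,1/2}$, so
$y\in C^{1,1/2}$.

Suppose that $y\in C^{n,1/2}_{\rm loc}(-1,1)$, and fix $x_0\in(-1,1)$. Split the integral of
$\log|z-w|^2$ in \eqref{U} by a smooth cut-off in $\xi$ that has compact support in $(-1,1)$
and equals $1$ near $x_0$. The localized part is a single layer potential with $C^{n-1,1/2}$
density, supported on an arc that can be completed to the boundary of a $C^{n,1/2}$ domain. The
remaining part is smooth near $x_0+iy(x_0)$, and so is the integral of $\log|z+w|^2$, since
$y>0$. Thus $V\in C^{n,1/2}$ near $x_0$, and $y\in C^{n+1,1/2}_{\rm loc}(-1,1)$. The theorem
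follows by induction.
\end{proof}

\end{document}
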